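\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[left=2cm,right=2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Ghost Sum Rule for Graviton Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A sum rule is derived for the ghosts of a graviton propagator dressed by matter loops and by an arbitrary graviton mixing. For conformal matter with central charge $c$ it reads $\ell+2\sum_j 1/m_j\geq\sqrt{4Gc/\pi}$, where $m_j$ are the moduli of the ghost masses and $\ell$ is the non-locality length of the propagator. The bound is attained for every finite number of ghosts, including zero, and it is extended to non-conformal unitary matter. A necessary and sufficient condition for the mixing to remove all ghosts is found. The least non-local ghost-free propagator is shown to be unique, and for conformal matter it is given in closed form.
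\end{abstract}

\section{Introduction}

General relativity is not renormalizable \cite{tHooft,Goroff}, and its quantum corrections are computed within an effective field theory \cite{Donoghue,Burgess}. The range of this theory is tied to the poles of the dressed graviton propagator. When matter loops are resummed, the propagator acquires ghosts \cite{Tomboulis}. Caron-Huot and Li \cite{CHL} observed that a spacelike, complex or wrong-sign pole appears for every value of the Weyl-squared coupling. They left open whether this fact leads to a sharp bound.

Latosh \cite{Latosh} pointed out that an exchange between two sources also depends on the graviton mixing, a pair of momentum-dependent factors in the couplings of the spin-2 and spin-0 components to matter. He showed that the mixing moves the poles of the exchange and suggested that a suitable mixing removes the ghost. The polarization operator used there is a polynomial, so the absorptive part required by unitarity is absent.

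Other studies of form factors give differing answers. Matter loops produce infinitely many ghosts in gravity with an exponential form factor \cite{Shapiro}. Ghosts can also be artifacts of a truncated derivative expansion \cite{PW}, and a propagator without additional poles has been found in asymptotically safe gravity \cite{Knorr}. A ghost that is kept can be reconciled with unitarity at the cost of causality \cite{DM}. These results concern particular form factors or models. They do not determine when a mixing can remove the ghosts generated by given matter, nor the least price of doing so.

In this paper we answer both questions. For conformal matter with central charge $c$ we prove that, whatever the mixing,
\begin{align}\label{main}
  \ell+2\sum_j\frac{1}{m_j}\ \geq\ \ell_*\overset{\text{def}}{=}\sqrt{\frac{4Gc}{\pi}} .
\end{align}
Here $G$ is the Newton constant and $m_j$ are the moduli of the spin-2 ghost masses, whose number may be infinite. The length $\ell$ is defined by the growth $e^{2\ell|k|}$ of the propagator at large momenta. Thus ghosts can be made heavier only by making them more numerous or the theory non-local. We extend the bound to non-conformal matter and find the exact condition under which no ghost remains.

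Several ideas used below have earlier sources. The loss of positivity beyond a critical cutoff goes back to the Lee model \cite{KP}. In the ghost-free conformal case \eqref{main} is a relative of the Wigner bound \cite{Wigner}. Its constant agrees with the effective range bound of Hammer and Lee \cite{HL} for the phase space factor $p^4$, which was derived for a Schr\"odinger equation with an interaction of finite range. Our factorization of the propagator extends, under regularity assumptions, that of generalized Nevanlinna functions \cite{DLLS} to infinitely many zeros and poles. The main new tool is the sharp inequality \eqref{key}. Its special case without poles is classical (see, e.g., \cite{HV}), and related inequalities for rational functions in other norms are given in \cite{CD}. Its proof uses integral identities of the kind familiar from ladder operators for orthogonal polynomials \cite{CI}.

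In the next section we define the propagators under study, state the results, prove them, and draw their corollaries for the mixing. The last section discusses the scope of the results.

\section{Ghost Sum Rule}

The mixing matrix of \cite{Latosh} is $\mathcal{M}=(1+A)P^2+(1+B)P^0$. Here $P^2$ and $P^0$ are the transverse spin projectors \cite{vN}, while $A$ and $B$ are functions of $s=k^2$ that vanish at $s=0$. Inserting $\mathcal{M}$ at each vertex and summing the chain of polarization operators gives the effective propagator
\begin{align}\label{eff}
  \overline{\mathcal{G}}=-i\left(f\,P^2+f_0\,P^0\right),\qquad
  -\frac1f=\frac{s}{(1+A)^2}+\Pi(s),\qquad
  -\frac1{f_0}=-\frac{2s}{(1+B)^2}+\Pi_0(s).
\end{align}
The formula of \cite{Latosh} corresponds to $\Pi=\mathcal{N}\kappa^2s^2$ and $\Pi_0=\zeta\Pi$. In that case the choice $(1+A)^{-2}=1-\mathcal{N}\kappa^2s$ does cancel the ghost.

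A polarization operator generated by unitary matter has a cut. The spectral representation of the two-point function of the energy-momentum tensor gives
\begin{align}\label{Pi}
  \Pi(s)=\frac{G s^2}{\pi}\int_0^\infty\left(\frac1{t-s}-\frac1{t+\mu^2}\right)c(t)\,dt,\qquad
  \Im\Pi(t+i0)=G\,c(t)\,t^2\geq0 ,
\end{align}
where $\mu$ is a subtraction scale. Counterterms of order $s^2$ and higher can be absorbed in $(1+A)^2$. We assume that $c(t)$ is bounded and locally H\"older continuous on $(0,\infty)$, that it is positive exactly for $t$ above a threshold $t_0\geq0$, and that $\liminf_{t\to\infty}c(t)>0$. The matter need not be weakly coupled.

For conformal matter $c(t)$ equals the central charge $c$, and $\Pi=-(Gc/\pi)s^2\ln(-s/\mu^2)$. For free massless scalars, Weyl fermions and vectors $c=(n_s+3n_f+12n_v)/120$. With this normalization \eqref{eff} reproduces the known relative correction $8Gc/(3\pi r^2)$ to the Newton potential \cite{DL}.

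We allow $(1+A)^2$ to be any meromorphic function that is real on the real axis. In fact only the following properties of $f$ are needed, and we take them as the definition of a spin-2 effective propagator.
\begin{itemize}
\item[(a)] The function $f$ is meromorphic off the real axis and $f(\bar s)=\overline{f(s)}$. It extends continuously from above, with finite non-zero values, to all real points outside a set $Z$ that has no finite accumulation points. These values are real for $t<0$, and for $t>0$ they obey
\begin{align}\label{unit}
  \Im\left(-1/f(t+i0)\right)\geq G\,c(t)\,t^2 .
\end{align}
\item[(b)] The graviton pole is normalized: $-sf(s)\to1$ as $s=iy\to0$.
\end{itemize}
Formula \eqref{eff} gives equality in \eqref{unit}. The inequality leaves room for additional open channels.

Ghosts are listed as follows. Each pole of $f$ in the upper half-plane is listed as many times as its order, so a pair of simple complex conjugate poles is one ghost. A real point $t$ is listed $\nu$ times, where $\nu\geq0$ is the least integer for which
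\begin{align}\label{nu}
  \lim_{y\downarrow0}\ (t-s)^{2\nu+1}f(s),\qquad s=t+iy,
\end{align}
exists and is finite and non-negative. This is the usual multiplicity of a pole of non-positive type \cite{DLLS}. A simple pole with the sign of the graviton pole is not a ghost. A simple pole with the opposite sign is one ghost, and so is a double pole. We denote the resulting list by $s_j$ and put $m_j=|s_j|^{1/2}$.

If $\sum_j1/m_j<\infty$, the ghosts are cancelled by the entire function $D(s)=\prod_j(1-s/s_j)(1-s/\bar s_j)$. The non-locality length $\ell$ is the infimum of the numbers $\ell'>0$ for which
\begin{align}\label{growth}
  |D(s)f(s)|\leq C\,e^{2\ell'\sqrt{|s|}}\left(1+|\Im s|^{-p}\right),\qquad \Im s\neq0,
\end{align}
holds with some constants $C$ and $p$. A propagator with finitely many ghosts and polynomial growth has $\ell=0$. We put
\begin{align}
  L=\ell+2\sum_j\frac1{m_j},
\end{align}
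with $L=\infty$ if the sum diverges or if $\ell$ or one of the multiplicities does not exist.

Let $\mathcal{E}_\tau$ be the space of entire functions $M(s)$ such that $M(k^2)$ is of exponential type in $k$ and $\limsup_{q\to+\infty}q^{-1}\ln|M(-q^2)|\leq\tau$. Define
\begin{align}\label{Lambda}
  \Lambda(\tau)=\inf\left\{\frac G\pi\int_0^\infty c(t)\,|M(t)|^2\,dt\ :\ M\in\mathcal{E}_\tau,\ M(0)=1\right\},\qquad
  \underline{c}(t)=\inf_{t'\geq t}c(t').
\end{align}
We prove three statements.
\begin{itemize}
\item[(I)] Every effective propagator with $L<\infty$ obeys
\begin{align}\label{sumrule}
  \frac G\pi\int_0^\infty\underline{c}(t)\,e^{-L^2t/4}\,dt\leq1 .
\end{align}
This is a strictly positive lower bound on $L$. For conformal matter it is \eqref{main}.
\item[(II)] A ghost-free effective propagator with $\ell\leq\tau$ exists if and only if $\Lambda(\tau)\leq1$. There is a least such $\tau$, it is positive, and at this value the propagator is unique. For conformal matter the least value is $\ell_*$, and the propagator is expressed through modified Bessel functions:
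\begin{align}\label{optimal}
  f(-q^2)=\frac{2\,I_1(\ell_*q)}{\ell_*^2\,q^4\,K_1(\ell_*q)} .
\end{align}
\item[(III)] For conformal matter and every $n\geq1$ there is an effective propagator with $\ell=0$, exactly $n$ ghosts, and equality in \eqref{main}.
\end{itemize}
The propagators that we construct for (II) and (III) have the form \eqref{eff} with meromorphic $(1+A)^2$.

Two standard tools are used. Firstly, a Herglotz function is a holomorphic function with positive imaginary part in the upper half-plane, extended to the lower one by reflection. It has the representation \cite{GT}
\begin{align}\label{herglotz}
  g(s)=a+bs+\int_{\mathbb{R}}\left(\frac1{t-s}-\frac t{1+t^2}\right)d\sigma(t),
\end{align}
with real $a$, $b\geq0$ and a positive measure $\sigma$, whose absolutely continuous part has density $\pi^{-1}\Im g(t+i0)$. It follows that $|g|\leq C(1+|s|^2)/|\Im s|$, that $\Im g(t+iy)/y$ does not decrease as $y\downarrow0$, and that $(t-s)g(s)\to\sigma(\{t\})$ for $s=t+iy\to t$. The function $-1/g$ is also Herglotz.

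Secondly, we use the Paley--Wiener theorem \cite{Boas}. Let $\Phi$ be an entire function of exponential type that is square integrable on the real axis and obeys $\limsup_{|y|\to\infty}|y|^{-1}\ln|\Phi(iy)|\leq\tau$. Then $\Phi$ is the Fourier transform of a function supported in $[-\tau,\tau]$.

\paragraph{Factorization of the propagator.}
Let $L<\infty$. By (a) the boundary value of $Df$ has a phase $\xi(t)\in[0,\pi]$ that is continuous on $\mathbb{R}\setminus Z$. It lies strictly between $0$ and $\pi$ for $t>t_0$. With a constant $C_0>0$ define
\begin{align}
  g(s)=C_0\exp\left[\frac1\pi\int_{\mathbb{R}}\frac{1+ts}{t-s}\,\frac{\xi(t)\,dt}{1+t^2}\right],\qquad N(s)=\frac{D(s)f(s)}{g(s)} .
\end{align}
In the upper half-plane the phase of $g$ is the Poisson integral of $\xi$, so $g$ is Herglotz. Near each point of $\mathbb{R}\setminus Z$ a branch of $\ln N$ has an imaginary part that tends to zero at the real axis. By the reflection principle $N$ is holomorphic in $\mathbb{C}\setminus Z$ and positive on $\mathbb{R}\setminus Z$. Since $-1/g$ is Herglotz, $N$ obeys a bound of the form \eqref{growth} for every $\ell'>\ell$.

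We show that $N$ is entire. The function $\ln|N|$ is subharmonic, and the mean of $-\ln|\Im s|$ over any disc of radius $\varrho$ is at most $\text{const}-\ln\varrho$. For $s$ near $t\in Z$, averaging over the disc of radius $|s-t|/2$ around $s$ shows that $N$ grows at most like a power of $1/|s-t|$. So $t$ is at worst a pole. By positivity a pole has the form $N\simeq\beta(s-t)^{-2r}$ with $\beta>0$ and $r\geq1$. For $s=t+iy$ this gives
\begin{align}\label{nopole}
  (t-s)D(s)f(s)=-\beta\,(s-t)^{2-2r}\,\frac{g(s)}{s-t}\,(1+o(1)),\qquad
  \Re\frac{g(s)}{s-t}=\frac{\Im g(s)}{y}\geq\text{const}>0 .
\end{align}
By \eqref{nu} and the definition of $D$, the left-hand side has a finite non-negative limit. The right-hand side is unbounded for $r\geq2$, and for $r=1$ any finite limit has a negative real part. Hence there is no pole. Averaging over unit discs now gives $|N(s)|\leq Ce^{2\ell'\sqrt{|s|}}$ in the whole plane for every $\ell'>\ell$.

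Property (b) and the bound $g(iy)=O(1/y)$ exclude $N(0)=0$, so we can choose $C_0$ to make $N(0)=1$. The Herglotz function $H=-1/g=(N/D)(-1/f)$ then obeys $H(iy)/(iy)\to1$ as $y\downarrow0$. Let $b$ and $\sigma$ be its data in \eqref{herglotz}. Monotone convergence and \eqref{unit} give
\begin{align}\label{norm}
  1=\lim_{y\downarrow0}\frac{\Im H(iy)}y=b+\int_{\mathbb{R}}\frac{d\sigma(t)}{t^2}\ \geq\ \frac G\pi\int_0^\infty c(t)\,\frac{N(t)}{D(t)}\,dt .
\end{align}

The order of $N$ is at most $1/2$, so by Hadamard's theorem $N=\prod_i(1-s/z_i)$. Its real zeros have even order. Let $M$ be the part of this product that contains the zeros in the upper half-plane and half of each real zero. Then $M(0)=1$, the order of $M$ is at most $1/2$, and $|M|^2=N$ on the real axis. Thus $M(k^2)$ is bounded by $Ce^{\ell'|k|}$ on the real and imaginary axes of $k$. The Phragm\'en--Lindel\"of theorem in the four quadrants shows that it is of exponential type, so $M\in\mathcal{E}_\ell$.

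Put $x_j=1/m_j$. For $t\geq0$ we have $|1-t/s_j|\leq1+x_j^2t$. Therefore \eqref{norm} implies
\begin{align}\label{reduced}
  \frac G\pi\int_0^\infty c(t)\,|F(t)|^2\,dt\leq1,\qquad
  F=\frac MQ,\qquad Q(t)=\prod_j(1+x_j^2t),\qquad F(0)=1 .
\end{align}
It remains to find how small this integral can be. We claim that for every $M\in\mathcal{E}_\tau$ and every summable sequence $x_j\geq0$ the function $F=M/Q$, if square integrable, obeys
\begin{align}\label{key}
  |F(0)|^2\leq\Big(\frac\tau2+\sum_jx_j\Big)^2\int_0^\infty|F(t)|^2\,dt .
\end{align}

\paragraph{The inequality for rational functions.}
Let $x_1,\dots,x_n>0$, not necessarily distinct, and put $a_j=x_j^{-2}$. Let $V$ be the space of functions $R/Q$ with a real polynomial $R$ of degree at most $n-1$, with the scalar product of $L^2(0,\infty)$. Let $V_0$ be its subspace with $\deg R\leq n-2$. Define
\begin{align}\label{Kdef}
  \mathcal{K}(x)=\max_{F\in V\setminus\{0\}}\frac{F(0)^2}{\|F\|^2}=\max_R\left[2R(0)-\int_0^\infty\frac{R^2}{Q^2}\,dt\right].
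\end{align}
We prove that $\mathcal{K}\leq(\sum_jx_j)^2$. This is \eqref{key} with $\tau=0$ for rational functions. Complex numerators are covered by making $F(0)$ real and taking the real part.

Define $u,v\in V$ by $\langle u,F\rangle=F(0)$ and $\langle v,F\rangle=\lim_{t\to\infty}tF(t)$ for all $F\in V$. The second maximum in \eqref{Kdef} is non-degenerate and is reached at $R/Q=u$. So $\mathcal{K}$ is smooth, and it can be differentiated at fixed $R$. Introduce the positive numbers
\begin{align}
  \alpha_j=\frac{\partial\mathcal{K}}{\partial(x_j^2)}=2a_j\int_0^\infty\frac{t\,u^2}{t+a_j}\,dt,\qquad
  \gamma_j=2\int_0^\infty\frac{v^2}{t+a_j}\,dt .
\end{align}

The function $v$ is orthogonal to $V_0$. So is $tu$, because for $F\in V_0$ the function $tF$ lies in $V$ and vanishes at zero. Write $v=R_v/Q$ and integrate the identity $(v^2)'=2vR_v'/Q-2v^2\sum_j(t+a_j)^{-1}$. Since $R_v'/Q\in V_0$, we obtain
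\begin{align}\label{gammasum}
  \sum_j\gamma_j=v(0)^2 .
\end{align}
For any $F=R/Q\in V$ the function $[R(t)-R(-a_j)]/[(t+a_j)Q]$ lies in $V_0$. Hence for $\psi=tu$ and for $\psi=v$
\begin{align}
  \int_0^\infty\frac{\psi F}{t+a_j}\,dt=R(-a_j)\int_0^\infty\frac{\psi}{(t+a_j)Q}\,dt .
\end{align}
The $2\times2$ matrix of these integrals with $F=u$ and $F=v$ therefore has zero determinant. Together with $4z_1z_2\leq(z_1+z_2)^2$ for real $z_1,z_2$ this gives
\begin{align}
  \alpha_j\gamma_j=4\int_0^\infty\frac{t\,uv}{t+a_j}\,dt\int_0^\infty\frac{a_j\,uv}{t+a_j}\,dt\ \leq\ \langle u,v\rangle^2=v(0)^2 .
\end{align}
Comparison with \eqref{gammasum} yields
\begin{align}\label{HJ}
  \sum_j\frac1{\alpha_j}\geq1 .
\end{align}

Now maximize $\mathcal{K}$ on the simplex $x_j\geq0$, $\sum_jx_j=X$. On its boundary $\mathcal{K}$ is defined by omitting the zero coordinates. Everywhere on the simplex $1/\mathcal{K}$ is the minimum of $\int_0^\infty R^2Q^{-2}dt$ over $R(0)=1$, $\deg R\leq n-1$, because convergence of the integral enforces the correct degree.

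This minimum is lower semicontinuous in $x$. Indeed, a bound on the integral over $[0,1]$ bounds the coefficients of $R$, so one can pass to a convergent subsequence of numerators and apply Fatou's lemma. Consequently $\mathcal{K}$ attains its maximum.

Omit the zero coordinates of a maximum point. By the Lagrange condition the remaining derivatives $\partial\mathcal{K}/\partial x_j=2x_j\alpha_j$ are all equal. Rescaling $t$ shows that $\mathcal{K}$ is homogeneous of degree two, so by Euler's identity their common value is $2\mathcal{K}/X$. Thus $1/\alpha_j=Xx_j/\mathcal{K}$, and \eqref{HJ} becomes $X^2/\mathcal{K}\geq1$. This proves the rational case.

\paragraph{The inequality in general.}
We first reduce to finitely many poles. For real $z$ one has $(\sin z/z)^2\leq(1+z^2/3)^{-1}$. For $|z|\geq\pi$ this is evident, and for $|z|\leq\pi$ Euler's product bounds the left-hand side by $e^{-z^2/3}$.

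Fix $\epsilon>0$ and choose $n$ with $\sum_{j>n}x_j<\epsilon$. Let $Q_n$ be the product of the first $n$ factors of $Q$. Let $\chi$ be the Fourier transform of a smooth, even, non-negative function of unit integral supported in $[-\epsilon,\epsilon]$. Put
\begin{align}
  \Phi(k)=M(k^2)\,\chi(k)\prod_{j>n}\left(\frac{\sin\sqrt3\,x_jk}{\sqrt3\,x_jk}\right)^2 .
\end{align}
Then $\Phi(0)=F(0)$, and for real $k$
\begin{align}\label{Phibound}
  \frac{|\Phi(k)|}{Q_n(k^2)}\leq|\chi(k)|\,|F(k^2)|\leq|F(k^2)| .
\end{align}
The function $\Phi$ is even and of exponential type, with growth rate at most $\tau'=\tau+5\epsilon$ along the imaginary axis. By \eqref{Phibound} it is square integrable after multiplication by any power of $k$. Hence $\Phi(k)=\int\varphi(z)e^{ikz}dz$ with a smooth even $\varphi$ supported in $[-\tau',\tau']$. In particular, $\Phi$ decreases faster than any power.

Next we approximate $\Phi$ by periodization, following Levitan's method \cite{Akhiezer}. For $0<x\leq1$ the Poisson formula gives
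\begin{align}
  \Phi_x(\theta)\overset{\text{def}}{=}\sum_{r\in\mathbb{Z}}\Phi\left(\frac{\theta+\pi r}x\right)=2x\sum_{|j|\leq\tau'/2x}\varphi(2jx)\,e^{2ij\theta}.
\end{align}
This is a polynomial in $\cos2\theta$ of degree at most $\tau'/2x$. Substitute $\theta=\arctan(x\sqrt t)$, so that $\cos2\theta=(1-x^2t)/(1+x^2t)$. Then
\begin{align}
  F_x(t)=\frac{\Phi_x(\arctan(x\sqrt t))}{(1+x^2t)\,Q_n(t)}
\end{align}
is a rational function of the kind already treated. The sum of its pole parameters is at most $\tau'/2+x+\sum_jx_j$.

As $x\to0$, the function $F_x(t)$ tends to $\Phi(\sqrt t)/Q_n(t)$ for each $t\geq0$. For $0\leq\theta<\pi/2$ we have $|\theta+\pi r|\geq\max(\theta,\pi|r|/2)$. The rapid decrease of $\Phi$ then gives $|\Phi_x(\theta)|\leq C(1+\theta/x)^{-2}$ uniformly in $x$. Since $\theta\geq\sin\theta=x\sqrt t/\sqrt{1+x^2t}$, it follows that $|F_x(t)|\leq C(1+\sqrt t)^{-2}$. We apply the rational inequality to $F_x$ and pass to the limit by dominated convergence. Using \eqref{Phibound} and letting $\epsilon\to0$ proves \eqref{key}.

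\paragraph{Proof of (I).}
The function $F$ in \eqref{reduced} is square integrable, because $\liminf c>0$. For $t\geq0$ the shifted function $F(t+\cdot\,)$ has the same form as $F$. Its numerator is still in $\mathcal{E}_\ell$, and each $x_j^2$ is replaced by the smaller number $x_j^2/(1+x_j^2t)$. Put $W(t)=\int_t^\infty|F|^2$. Then \eqref{key} gives $-W'(t)\leq L^2W(t)/4$ and $1\leq L^2W(0)/4$. Hence $L>0$ and
\begin{align}\label{tail}
  W(t)\geq W(0)\,e^{-L^2t/4}\geq\int_t^\infty e^{-L^2t'/4}\,dt' .
\end{align}
The non-decreasing function $\underline{c}$ is a superposition, with positive weights, of indicator functions of half-lines. Therefore \eqref{tail} implies
\begin{align}
  \int_0^\infty c\,|F|^2\,dt\geq\int_0^\infty\underline{c}\,|F|^2\,dt\geq\int_0^\infty\underline{c}(t)\,e^{-L^2t/4}\,dt .
\end{align}
Together with \eqref{reduced} this is \eqref{sumrule}. Its left-hand side diverges as $L\to0$, and for constant $c$ it equals $\ell_*^2/L^2$.

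\paragraph{Construction of propagators.}
Let $F$ be real on the real axis, with $F(0)=1$. Suppose that it either belongs to $\mathcal{E}_\tau$ or is rational with poles on the negative axis. Put $w=Gc\,F^2/\pi$ and assume that $\lambda=\int_0^\infty w\,dt\leq1$. Define
\begin{align}\label{construction}
  H(s)=s+s^2\int_0^\infty\frac{w(t)\,dt}{t-s}=s\left[1-\lambda+\int_0^\infty\frac{t\,w(t)\,dt}{t-s}\right],\qquad
  f=-\frac{F^2}H .
\end{align}
This is the chain with the vertex factor $F$ and with the polarization operator computed from that vertex.

The second form shows that $H$ is Herglotz and has no real zeros below $t_0$ except $s=0$. H\"older continuity of $c$ makes its boundary values continuous for $t>0$, and $\Im H(t+i0)=Gc\,t^2F^2$. So (a) holds with equality in \eqref{unit}, where $Z$ consists of $0$, $t_0$ and the real zeros and poles of $F$. Property (b) follows by dominated convergence.

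Since $-1/H$ is Herglotz, ghosts can occur only at the poles of $F$. A pole of $F$ of order $n$ is a pole of $f$ of order $2n$, so it gives $n$ ghosts. For rational $F$ we have $\ell=0$. For $F\in\mathcal{E}_\tau$ the Paley--Wiener theorem gives $|F(k^2)|\leq Ce^{\tau|\Im k|}$, so $\ell\leq\tau$.

This propagator has the form \eqref{eff}. Indeed,
\begin{align}
  E(s)\overset{\text{def}}{=}-\frac1f-\Pi=\frac s{F(s)^2}+\frac{Gs^2}{\pi F(s)^2}\int_0^\infty c(t)\left[\frac{F(t)^2-F(s)^2}{t-s}+\frac{F(s)^2}{t+\mu^2}\right]dt
\end{align}
is meromorphic and real on the real axis, and $E=s+O(s^2)$. The required mixing is $(1+A)^2=s/E$.

\paragraph{Proof of (II).}
For a ghost-free propagator with $\ell\leq\tau$ we have $Q=1$, and \eqref{reduced} gives $\Lambda(\tau)\leq1$. For the converse we need a minimizer in \eqref{Lambda}. By the Paley--Wiener theorem for radial functions in two dimensions \cite{SW}, the square integrable elements of $\mathcal{E}_\tau$ are exactly
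\begin{align}\label{hankel}
  M(t)=\int_0^\tau\varphi(r)\,J_0(r\sqrt t)\,r\,dr,\qquad
  \int_0^\infty|M|^2\,dt=2\int_0^\tau|\varphi|^2\,r\,dr<\infty .
\end{align}
They form a Hilbert space on which $M(0)$ is a continuous functional. The norm with the weight $c$ is equivalent to the unweighted one. This follows from the boundedness of $c$, from $\liminf c>0$, and from the first inequality in \eqref{tail}, which holds for every such $M$ with $L=\tau$.

For $\tau>0$ the minimizer therefore exists and is unique. By uniqueness it is real. If $\Lambda(\tau)\leq1$, substituting it in \eqref{construction} gives a ghost-free propagator with $\ell\leq\tau$.

The function $\Lambda$ does not increase. It is continuous from the left, because dilations of $M$ are continuous in norm. It is continuous from the right, because a weak limit of minimizers $\varphi$ for $\tau_i\downarrow\tau$ is admissible at $\tau$. The estimate in the proof of (I) shows that $\Lambda\to\infty$ as $\tau\to0$. A constant $\varphi$ in \eqref{hankel} gives $\Lambda\leq4G\sup c/(\pi\tau^2)$. So there is a least $\tau$ with $\Lambda(\tau)\leq1$, it is positive, and $\Lambda(\tau)=1$ there.

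At this value every ghost-free propagator with $\ell\leq\tau$ gives equality in \eqref{norm}. Then $M$ is the minimizer, $b=0$, and $d\sigma=(Gc/\pi)M^2t^2\,dt$ on the positive axis with no other part. The constant $a$ in \eqref{herglotz} is fixed by $H(i0)=0$. So $H$ and $f$ are uniquely determined.

For constant $c$, the Cauchy--Schwarz inequality in \eqref{hankel} shows that the minimizer has constant $\varphi$:
\begin{align}
  M(t)=\frac{2J_1(\tau\sqrt t)}{\tau\sqrt t},\qquad\Lambda(\tau)=\frac{4Gc}{\pi\tau^2}.
\end{align}
The least value is $\tau=\ell_*$, and there $t\,w(t)=J_1(\ell_*\sqrt t)^2$. The integral $\int_0^\infty J_1(\ell_*k)^2\,k\,dk/(k^2+q^2)=I_1(\ell_*q)K_1(\ell_*q)$ \cite{Watson} gives $H(-q^2)=-2q^2I_1(\ell_*q)K_1(\ell_*q)$. With $M(-q^2)=2I_1(\ell_*q)/(\ell_*q)$ we obtain \eqref{optimal}.

\paragraph{Proof of (III).}
Put $m=2n/\ell_*$ and $y=t/(t+m^2)$. With the Legendre polynomials $\mathcal{P}_r$ define
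\begin{align}
  F(t)=\frac{1-y}{n^2}\sum_{r=0}^{n-1}(2r+1)\,\mathcal{P}_r(1-2y).
\end{align}
Then $F(0)=1$, and the only pole of $F$ is at $-m^2$ and has order $n$. Since $(1-y)^2dt=m^2dy$, orthogonality gives $\int_0^\infty F^2dt=m^2/n^2$. Hence $\lambda=Gc\,m^2/(\pi n^2)=1$. The propagator \eqref{construction} has $\ell=0$ and $n$ ghosts with $m_j=m$, so $L=2n/m=\ell_*$. This completes the proofs.

\bigskip

These results have several corollaries for the mixing.

Firstly, a local mixing cannot remove the ghost. By \eqref{sumrule} every effective propagator of polynomial growth has a ghost, for any matter in our class. For conformal matter, if $\ell=0$ and there are $n$ ghosts, the lightest one obeys
\begin{align}\label{nghosts}
  m_{\min}\leq n\sqrt{\frac\pi{Gc}} .
\end{align}
By (III) the bound cannot be improved for any $n$.

Secondly, each order of the momentum expansion of the mixing adds a ghost. Let the matter be conformal and let $1+A$ be a real polynomial of degree $d$. The massive poles of $f$ are the zeros of $U=1+(1+A)^2\Pi/s$. On the upper side of the cut $\Im U\geq0$, and $U=1$ wherever $\Im U$ vanishes. So the phase of $U$ goes from $0$ at the origin to $\pi$ at infinity. The lower side contributes another $\pi$, and a large circle contributes $2\pi(2d+1)$. Thus $U$ has $2d+2$ zeros in the cut plane.

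Complex zeros come in conjugate pairs. The function $U$ is positive at both ends of the negative axis, so its real zeros of odd order are even in number and give poles of alternating signs. By \eqref{nu} the number of ghosts is half the number of zeros, namely $d+1$. Then \eqref{nghosts} applies with $n=d+1$.

Thirdly, removing the ghosts requires a finite time advance. The spin-2 response to a spatially homogeneous pulse has the Fourier transform $f(\omega^2)$ with $\Im\omega>0$. Suppose that this response is a tempered distribution that starts at most a time $2\tau$ before the pulse. Then $|f(\omega^2)|$ is bounded by $e^{2\tau\Im\omega}$ times powers of $1+|\omega|$ and $1+1/\Im\omega$, so for a ghost-free propagator $\ell\leq\tau$. For conformal matter the advance is therefore at least $2\ell_*$, and \eqref{optimal} attains this value.

For the field content of the standard model, treated as free and massless, $c=283/120$ and $\ell_*\approx1.73\sqrt G$. In the Randall--Sundrum model \cite{RS} the dual conformal theory has $4Gc/\pi$ equal to the squared anti-de Sitter radius \cite{DL}, so $\ell_*$ is that radius.

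Finally, the spin-0 sector imposes no further condition. Let $\Im\Pi_0=Gc_0(t)t^2$ with $c_0$ bounded, non-negative and locally H\"older continuous. Take any $\tau>0$ and any real square integrable $F\in\mathcal{E}_\tau$ with $F(0)=1$, and put
\begin{align}
  f_0=-\frac{F(s)^2}{s^2}\left[-\frac2s+\frac G\pi\int_0^\infty\frac{c_0(t)F(t)^2}{t-s}\,dt\right]^{-1}.
\end{align}
This function has the required absorptive part, and it behaves as $1/(2s)$ at the origin, as in general relativity. The bracket is Herglotz and positive on the negative axis, so there are no massive ghosts and no tachyons. The least non-locality of the whole effective propagator is thus set by the spin-2 sector.

\section{Conclusion}

In this paper we determined how far graviton mixing can change the ghost content of graviton exchange once the absorptive part of the matter loops is included.

The ghost masses and the non-locality length enter through the single combination $L=\ell+2\sum_j1/m_j$, which is bounded from below by the spectral density of the matter. For conformal matter the bound is $\sqrt{4Gc/\pi}$. It is attained by a non-local propagator without ghosts and by local propagators with any prescribed positive number of ghosts. For non-conformal matter we do not claim that \eqref{sumrule} is sharp, but the condition $\Lambda(\tau)\leq1$ for the absence of ghosts is exact.

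The results concern the effective propagator and rest on the unitarity condition \eqref{unit}. They are exact in the matter couplings. Graviton loops and crossed-channel contributions to complete amplitudes are not included, so the natural setting is the leading order in a large number of matter fields. The optimal propagator \eqref{optimal} grows exponentially at spacelike momenta, and we do not claim that it can be used inside graviton loops.

Three conclusions follow. The cancellation of the ghost suggested in \cite{Latosh} is impossible for any effective propagator of polynomial growth. A local mixing can move all ghosts to a higher scale only by increasing their number, which for conformal matter must grow at least linearly with that scale. A non-local mixing can remove them completely, and the least non-locality that does so selects a unique propagator.

\end{document}
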